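\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}{Conjecture}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\gm}{\mathfrak g^{\mathfrak m}}
\newcommand{\dg}{\mathfrak{dg}^{\mathfrak m}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\To}{\longrightarrow}

\begin{document}
\title[Homology of the depth-graded motivic Lie algebra]{A vanishing theorem for the homology of the depth-graded motivic Lie algebra}
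\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown's form of the Broadhurst--Kreimer conjecture predicts that the depth-graded motivic Lie algebra has no homology in degrees $i\geq 3$. We prove that its $i$-th homology group vanishes in all weights less than $3(2^i-1)$, in every depth, and that the same holds for each of its bigraded subalgebras. The proof uses the pentagon equation to embed the reduction modulo $2$ in a Koszul Lie algebra governed by the Steinberg modules of $\GL_n(\F_2)$. Modulo $2$ the range is optimal up to a factor $4/3$. The conjecture itself is not proved.
\end{abstract}
\maketitle

\section{Introduction}

The problem studied here has a numerical form and a homological form.

\subsection{Multiple zeta values of given weight and depth}
The number
$$\zeta(n_1,\ldots,n_r)=\sum_{0<k_1<\cdots<k_r}k_1^{-n_1}\cdots k_r^{-n_r}\qquad (n_r\geq 2)$$
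has weight $N=n_1+\cdots+n_r$ and depth $r$. Broadhurst and Kreimer \cite{BK} conjectured that, modulo lower depth, these numbers span a $\Q$-vector space whose dimension is the coefficient of $s^Nt^r$ in
\begin{equation}\label{BK}
\frac{1+\mathbb E\,t}{1-\mathbb O\,t+\mathbb S\,t^2-\mathbb S\,t^4}\ ,
\end{equation}
where
$$\mathbb E=\frac{s^2}{1-s^2}\ ,\qquad \mathbb O=\frac{s^3}{1-s^2}\ ,\qquad
\mathbb S=\frac{s^{12}}{(1-s^4)(1-s^6)}\ .$$
The last series counts cusp forms for $\mathrm{SL}_2(\Z)$.

\subsection{The depth-graded motivic Lie algebra}
Let $\gm$ be the graded Lie algebra of mixed Tate motives over $\Z$. It is free on generators $\sigma_3,\sigma_5,\ldots$, and by \cite{BrMTZ} it embeds in the free Lie algebra on $e_0,e_1$, equipped with the Ihara bracket. The number of letters $e_1$ defines the depth filtration. The associated graded Lie algebra $\dg$ is bigraded by weight and depth, both of which we count positively.

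For motivic multiple zeta values, the generating series corresponding to \eqref{BK} has the same numerator, and its denominator is the Euler characteristic
\begin{equation}\label{euler}
\sum_{i,N,r}(-1)^i\dim H_i(\dg;\Q)_{N,r}\;s^Nt^r
\end{equation}
(\cite{BrDepth}, \S10). Brown constructed exceptional elements of depth four from the space $\mathsf S$ of even period polynomials, and proposed the following.

\begin{conj}[\cite{BrDepth}]\label{conj}
The exceptional elements lie in $\dg$. Together with the leading terms $\overline\sigma_{2n+1}$ of the $\sigma_{2n+1}$, they give a basis of $H_1(\dg;\Q)$. Furthermore $H_2(\dg;\Q)\cong\mathsf S$, and
\begin{equation}\label{vanish}
H_i(\dg;\Q)=0\qquad\hbox{for } i\geq 3\ .
\end{equation}
\end{conj}

\subsection{Results}
\subsubsection{A vanishing range}
Our main result is an unconditional step towards \eqref{vanish}, with no restriction on the depth.

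\begin{thm}\label{main}
Let $\fa$ be $\dg$, or any bigraded Lie subalgebra of it, and let $i\geq1$. If $H_i(\fa;\Q)$ is non-zero in weight $N$ and depth $r$, then $r\geq i$ and
\begin{equation}\label{bound}
N\ \geq\ 3\,(2^i-1)+(r-i)\ .
\end{equation}
\end{thm}

Thus $H_3,H_4,H_5,H_6$ vanish below weights $21,45,93,189$, and only the degrees $i\leq\log_2(1+N/3)$ contribute to the coefficient of $s^N$ in \eqref{euler}. This is not visible on the Chevalley--Eilenberg complex. Since $\dg$ grows exponentially, $\Lambda^i\dg$ is already non-zero in weight $O(i\log i)$.

The theorem applies in particular to the subalgebra generated by the $\overline\sigma_{2n+1}$. It requires no knowledge of the generators or relations of $\fa$.

\subsubsection{Reduction modulo two}
Let $\fa_{\Z}\subset\fa$ be the Lie ring of elements with integer coefficients. We shall prove \eqref{bound} for the homology of $\fa_\Z\otimes\F_2$, which is a stronger statement. The point is that, modulo $2$, every element of $\dg_\Z$ is a Lie polynomial in elements of depth one, provided that those of \emph{even} weight are admitted as well. The Lie algebra which these elements generate has a Koszul resolution whose $i$-th term begins in a weight exponential in $i$.

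In this stronger form the range is close to the truth.

\begin{prop}\label{sharp}
For every $i\geq1$, the group $H_i(\dg_\Z\otimes\F_2;\F_2)$ is non-zero in depth $i$ and weight $4(2^i-1)-i$.
\end{prop}

\subsubsection{Discussion}
Theorem \ref{main} falls short of conjecture \ref{conj}. For a given $i$ it covers only finitely many weights, and it does not determine $H_1$ or $H_2$. Proposition \ref{sharp} shows that \eqref{vanish} cannot be obtained by sharpening our estimate modulo $2$.

The only properties of $\gm$ used in theorem \ref{main} are the pentagon equation and the absence of elements of weight $\leq2$. The proof therefore applies equally to the Grothendieck--Teichm\"uller Lie algebra. It does not apply to the linearized double shuffle Lie algebra.

\subsection{Contents of the paper}
After some reminders in \S\ref{sectrem}, we explain in \S\ref{sectpoly} how the Ihara action modulo $2$ is described by elements of the group algebra of $\GL_n(\F_2)$. In \S\ref{sectpent} we do the same for the pentagon equation. These elements are studied in the regular representation in \S\ref{sectfinite}, and the conclusions are carried back to polynomials in \S\ref{sectstructure}. The results above are proved in \S\ref{secthom}.

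\subsubsection{Related work}
The structure of $\dg$ in small depth was studied by Goncharov by means of the cohomology of $\GL_n(\Z)$ \cite{Go1,Go2}. Enriquez and Lochak \cite{EL} related conjecture \ref{conj} to the Koszulity of the Lie algebra defined by the period polynomial relations. We know of no earlier vanishing range for $H_i(\dg;\Q)$ which is exponential in $i$.

Several ideas are borrowed. Reducing the pentagon equation modulo $2$, and reconstructing a solution from some of its coefficients, is the method of OpenAI's proof of the Deligne--Drinfeld conjecture \cite{OAI}. We follow Willwacher's version \cite{W} in applying the equation to the unit of a free algebra, and in deducing rational vanishing from vanishing modulo $2$. Equation \eqref{lp} below is a counterpart of the decomposition relations for Steinberg correlators of Kupers, Rudenko and Sierra \cite{KRS}. The link between depth and Steinberg modules is developed in \cite{CRR}.

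The Koszulity in \S\ref{sectfinite} is a form of known results on supersolvable arrangements \cite{SY} and on the Steinberg monoid of a field \cite{MNP}. Steinberg summands of polynomial rings over $\F_2$, including their lowest degree, were studied by Mitchell and Priddy \cite{MP}. We prove what we need from these sources.

\section{Reminders on the Ihara bracket and Koszul algebras}\label{sectrem}

Throughout, $k=\F_2$. The \emph{degree} of a word in $e_0,e_1$ is its number of letters $e_0$, that is, its weight minus its depth.

\subsection{The Ihara bracket}
Let $\fn_\Z$ be the ideal generated by $e_1$ in the free Lie ring on $e_0,e_1$. By Lazard elimination \cite{Reu} it is the free Lie ring on the elements
$$y_a=(\ad e_0)^a e_1\ ,\qquad a\geq0\ .$$
For $f\in\fn_\Z$, let $D_f$ be the derivation with $D_fe_0=0$ and $D_fe_1=[f,e_1]$. The Ihara bracket is
$$\{f,g\}=D_fg-D_gf-[f,g]\ .$$
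It is bihomogeneous, it satisfies $[D_f,D_g]=D_{\{f,g\}}$, and $y_0$ is central for it. We have $\overline\sigma_{2n+1}=\pm y_{2n}$.

Let $\fn=\fn_\Z\otimes k$, equipped with the Ihara bracket, and let $T=k\langle y_0,y_1,\ldots\rangle$. Write $L_f$ for left multiplication by $f$. The operators
$$X_f=L_f+D_f$$
preserve $T$ and satisfy $[X_f,X_g]=X_{\{f,g\}}$. They make $T$ into a module over the enveloping algebra $\U\fn$.

\begin{lem}\label{lemev}
The map $\ev:\U\fn\to T$, $u\mapsto u\cdot1$, is bijective, and $\ev(f)=f$ for $f\in\fn$.
\end{lem}
\begin{proof}
The algebra $T$ is the enveloping algebra of the same space $\fn$ for the ordinary bracket. Its Poincar\'e--Birkhoff--Witt filtration is preserved by each $D_f$. Hence $\ev(f_1\cdots f_j)$ equals the product $f_1\cdots f_j$ in $T$ modulo shorter products. So $\ev$ induces the identity of $\mathrm{Sym}(\fn)$ on associated graded spaces.
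\end{proof}

\subsection{The pentagon equation}
Let $\mathfrak t_4$ be the Lie algebra over $\Q$ with generators $t_{ij}=t_{ji}$, for $1\leq i\neq j\leq4$, and relations $[t_{ij},t_{lm}]=[t_{ij},t_{il}+t_{jl}]=0$ for distinct indices. The elements $t_{14},t_{24},t_{34}$ freely generate a Lie subalgebra which is an ideal, and $\mathfrak t_4$ is its semi-direct product with the subalgebra generated by $t_{12},t_{13},t_{23}$.

The Lie algebra $\gm$ is contained in Drinfeld's Grothendieck--Teichm\"uller Lie algebra \cite{Dr} (see \cite{BrDepth}, \S1.4). Thus every $\psi\in\gm$ satisfies
\begin{multline}\label{pent}
\psi(t_{12},t_{23}+t_{24})+\psi(t_{13}+t_{23},t_{34})\\
=\psi(t_{23},t_{34})+\psi(t_{12}+t_{13},t_{24}+t_{34})+\psi(t_{12},t_{23})\ .
\end{multline}
The various conventions differ by $e_1\mapsto-e_1$ or by reversal of words. These change each bihomogeneous component of $\psi$ by a sign, and play no role here.

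\subsection{Koszul algebras}
Let $U=T(V)/(R)$ be a quadratic algebra. Set
$$R_j=V^{\otimes j-1}\otimes R\otimes V^{\otimes n-j-1}\subset V^{\otimes n}\ ,\qquad K_n=\bigcap_{j=1}^{n-1}R_j\ ,$$
with $K_0=k$ and $K_1=V$. We allow $V$ to be infinite-dimensional if it has an auxiliary grading with finite-dimensional pieces for which $R$ is homogeneous. The following facts are standard.

\begin{itemize}
\item[(K1)] (\cite{PP}, chapter 2, \S\S1--4.) A connected graded algebra is Koszul if each $\Tor_i(k,k)$ is concentrated in length $i$. It is then quadratic. The algebra $U$ is Koszul if and only if, for every $n$, the $R_j$ generate a distributive lattice of subspaces of $V^{\otimes n}$. In that case $K_\bullet\otimes U$ is a free resolution of the right module $k$, with differential induced by $K_i\subset K_{i-1}\otimes V$.

\item[(K2)] (\cite{Pr}; \cite{PP}, chapter 4, \S\S3--4.) Let $V$ have a finite ordered basis, and declare certain two-letter words to be admissible. Suppose that every other two-letter word equals, in $U$, a combination of lexicographically greater admissible words. Suppose also that the words in which all consecutive pairs are admissible are linearly independent in $U$. Then $U$ is Koszul. Moreover, the coordinate projection from $K_n$ to the span of the words of length $n$ with \emph{no} admissible consecutive pair is bijective.
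\end{itemize}

\section{Polynomial representations modulo two}\label{sectpoly}

\subsection{Two models}
Let $A$ denote one of the following commutative and cocommutative Hopf algebras:
\begin{enumerate}
\item the polynomial ring $k[p]$, with $p$ primitive;
\item the group algebra $k[B]$ of a finite $k$-vector space $B$, with basis $z_b$, $b\in B$.
\end{enumerate}
We write $g*h$ for the product in $A$ and $h\mapsto\sum h'\otimes h''$ for its coproduct. Juxtaposition and commutators refer to the tensor algebra $T(A)$.

The group $G_n=\GL_n(k)$ acts on the left on $A^{\otimes n}$. In the first case $A^{\otimes n}=k[p_1,\ldots,p_n]$ and $(\gamma F)(\mathbf p)=F(\gamma^{\mathsf t}\mathbf p)$. In the second, $\gamma$ acts on the column vectors in $B^n$ by matrix multiplication. In both cases, permutation matrices permute the tensor factors, and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ acts by the shear
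\begin{equation}\label{shear}
g\otimes h\ \mapsto\ \sum (g*h')\otimes h''\ .
\end{equation}
Consequently, any sum of composites of permutations and shears is the action of an element of the group algebra $kG_n$ which is \emph{the same for all $A$}.

\subsection{The Ihara action}
For $g\in A$, let $D_g$ be the derivation of $T(A)$ with
$$D_gh=\sum[g*h',h'']\qquad (h\in A)\ ,$$
and let $X_g=L_g+D_g$. We identify $T(k[p])$ with $T$ by $p^a\mapsto y_a$. The two meanings of $X_g$ then agree, since $D_gy_a=(\ad e_0)^a[g,e_1]$.

\begin{defn}
Let $\mu:T(A)\to T(A)$ be the linear map
$$\mu(g_1\cdots g_n)=X_{g_1}\cdots X_{g_n}(1)\ .$$
\end{defn}

The map $g\otimes w\mapsto X_gw$ is a sum of composites of permutations and shears. So $\mu$ acts on $A^{\otimes n}$ by an element $\mu_n\in kG_n$ independent of $A$.

\subsection{Quadratic relations}
Let $\tau\in G_2$ be the transposition, let $c\in G_2$ have order three, and set
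$$\rho=(1+\tau)(c+c^2)\ ,\qquad R(A)=\rho\,A^{\otimes2}\ .$$
Let $\rho_j\in kG_n$ be the copy of $\rho$ in positions $j,j+1$, so that $R(A)_j=\rho_jA^{\otimes n}$.

\begin{lem}\label{lemR}
The space $R(k[B])$ is spanned by the commutators
\begin{equation}\label{relB}
[z_d,\ z_a+z_{a+d}]\ ,\qquad a,d\in B\ .
\end{equation}
The space $R(k[p])$ consists of the polynomials $F$ such that
\begin{equation}\label{three}
F(p,q)=F(q,p)\ ,\qquad F(p,q)+F(q,p+q)+F(p+q,p)=0\ .
\end{equation}
\end{lem}
\begin{proof}
With $d=a+b$ we have $\rho(z_az_b)=[z_d,z_a+z_b]$, which gives the first statement. The equations \eqref{three} say that $(1+\tau)F=(1+c+c^2)F=0$. Both operators annihilate $\rho$. Conversely, if they annihilate $F$, then
$\rho(cF)=(1+\tau)cF=(c+c^2)F=F$.
\end{proof}

\section{The depth-graded pentagon equation}\label{sectpent}

Consider the tensor algebra $T(A\oplus A)$, and write $Y(g)$ and $W(g)$ for the two copies of $g\in A$. Let $\delta_g$ be the derivation defined by
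\begin{equation}\label{delta}
\begin{aligned}
\delta_gY(h)&=\sum[Y(h'),W(g*h'')]\ ,\\
\delta_gW(h)&=\sum[Y(g*h'),W(h'')]\ .
\end{aligned}
\end{equation}
Set $Z(g)=L_{Y(g)}+\delta_g$. For $f\in T(A)$, we denote by $f(W)$, $f(Y+W)$ and $f(Z)$ the results of substituting $W(g)$, $Y(g)+W(g)$ and $Z(g)$ for each letter $g$. We shall study the equation
\begin{equation}\label{lp}
f(Y+W)+f(W)=f(Z)(1)\ .
\end{equation}
For $f\in A^{\otimes n}$ it has one component for each sequence $\epsilon\in\{Y,W\}^n$. By \eqref{shear} and \eqref{delta}, that component has the form
$$\pi_\epsilon f=0\ ,$$
where $\pi_\epsilon\in kG_n$ is independent of $A$.

\begin{prop}\label{proppent}
Let $f\in\dg\cap\fn_\Z$. Its reduction modulo $2$, viewed in $T(k[p])$, satisfies \eqref{lp}.
\end{prop}
\begin{proof}
We may assume that $f$ is the leading term, of depth $n$, of an element $\psi\in\gm$ of weight $N$. Since $f$ is a Lie element and $N\geq3$, we have $N>n$.

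Write $x,y,w$ for $t_{14},t_{24},t_{34}$. By the semi-direct product decomposition, $\mathfrak t_4$ acts on $\Q\langle x,y,w\rangle$. The elements $t_{i4}$ act by left multiplication, and the other generators by the following derivations:
$$
\begin{array}{c|ccc}
 & x & y & w\\ \hline
t_{12} & [x,y] & [y,x] & 0\\
t_{13} & [x,w] & 0 & [w,x]\\
t_{23} & 0 & [y,w] & [w,y]
\end{array}
$$
Grade this algebra by the total number of letters $y$ and $w$. The operators $t_{23},t_{24},t_{34}$ raise this number by one. Up to operators which raise it by one, $t_{12}$ and $t_{13}$ are equal to derivations $\partial_y$ and $\partial_w$ which preserve it. Here $\partial_y$ sends $y$ to $[y,x]$ and kills $x,w$, and $\partial_w$ sends $w$ to $[w,x]$ and kills $x,y$.

Apply \eqref{pent} to $1$ and take the component with $n$ letters $y,w$. The term $\psi(t_{23},t_{34})$ does not contribute, since $N>n$. The term $\psi(t_{12},t_{23})$ is a derivation and kills $1$. We are left with the identity
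\begin{equation}\label{graded}
f(\partial_y,t_{23}+L_y)(1)+f(\partial_w,L_w)(1)=f(\partial_y+\partial_w,L_y+L_w)(1)
\end{equation}
in $\Z\langle x,y,w\rangle$. Now reduce it modulo $2$.

By Lazard elimination, setting $Y(g)=g(\ad x)y$ and $W(g)=g(\ad x)w$ embeds $T(A\oplus A)$ in $k\langle x,y,w\rangle$, where $A=k[p]$. Substituting a pair of operators $(P,Q)$ for $(e_0,e_1)$ replaces a letter $g\in A$ by $g(\ad P)Q$. Therefore the second and third terms of \eqref{graded} are $f(W)$ and $f(Y+W)$. The first term is $f(Z)(1)$, provided that
$$g(\ad\partial_y)\,t_{23}=\delta_g\qquad\hbox{on } T(A\oplus A)\ .$$

To check this, define $\langle F\rangle$ linearly for $F\in k[p,q]$ by $\langle p^aq^b\rangle=[Y(p^a),W(p^b)]$. Then \eqref{delta} reads
$$\delta_gY(h)=\langle g(q)h(p+q)\rangle\ ,\qquad\delta_gW(h)=\langle g(p)h(p+q)\rangle\ .$$
Since $t_{23}$ commutes with $\ad x$, it equals $\delta_1$. Next, we have
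$$\partial_yY(h)=Y(ph)\ ,\qquad\partial_yW(h)=0\ ,\qquad\partial_y\langle F\rangle=\langle pF\rangle\ .$$
As $p+(p+q)=q$, these give $[\partial_y,\delta_g]=\delta_{pg}$. The claim follows by induction on the degree of $g$.
\end{proof}

\section{The finite model}\label{sectfinite}

In this section $A=k[B]$, so that $D_{z_b}z_a=[z_{a+b},z_a]$. We abbreviate $D_{z_b}$ and $X_{z_b}$ to $D_b$ and $X_b$. Fix a complete flag $0=B_0\subset B_1\subset\cdots\subset B_n=B$. The \emph{level} $\lambda(b)$ of a vector is the least $j$ with $b\in B_j$.

\subsection{A basis of monomials}

\begin{prop}\label{propPBW}
The kernel of $\mu$ on $T(k[B])$ is the ideal generated by $R(k[B])$. The quotient algebra satisfies the hypotheses of \textup{(K2)}, where $z_az_b$ is admissible if $\lambda(a)\geq\lambda(b)$.
\end{prop}
\begin{proof}
We first show that the operators $X_b$ satisfy \eqref{relB}. Since $D_0=0$, the commutator $[X_d,X_0]$ is left multiplication by $[z_d,z_0]+D_dz_0=0$. This settles the case where $a,d$ are linearly dependent.

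Otherwise let $\Pi$ be the plane which they span, and set
$$S_v=\sum_{b\in\Pi}z_{v+b}\ ,\qquad D=\sum_{b\in\Pi}D_b\ ,\qquad X=\sum_{b\in\Pi}X_b=L_{S_0}+D\ .$$
Then $Dz_v=[S_v,z_v]$ and $S_{v+d}=S_v$. Also $D_dS_v=0$, since its terms cancel in pairs. Hence $D_dDz_v$ and $DD_dz_v$ both equal $[S_v,D_dz_v]$, and so $[D_d,D]=0$. It follows that $[X_d,X]$ is left multiplication by
$$[z_d,S_0]+D_dS_0+Dz_d=0\ .$$
Thus $X_d$ commutes with $X+X_0+X_d=X_a+X_{a+d}$. So $\mu$ kills the ideal.

Order $B$ compatibly with the level. If $\lambda(a)<\lambda(d)$, then $\lambda(a+d)=\lambda(d)$, and \eqref{relB} gives
$$z_az_d=z_dz_a+z_dz_{a+d}+z_{a+d}z_d\ .$$
The words on the right are admissible and lexicographically greater than $z_az_d$. Therefore the words with weakly decreasing levels span the quotient. It remains to prove that their images under $\mu$ are linearly independent.

We use induction on $n$. If $n=0$, then $\mu(z_0^j)=z_0^j$. Otherwise put $B'=B_{n-1}$, and consider the homomorphism of algebras
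$$\theta:T(k[B])\To k\langle z_b:b\notin B'\rangle\otimes T(k[B'])$$
which sends each letter to its own tensor factor. For $b\notin B'$, exactly one of $a$ and $a+b$ lies in $B'$, so that $\theta D_b=0$. Hence $\theta(X_bw)=(z_b\otimes1)\theta(w)$ for all $w$.

A word with weakly decreasing levels has the form $vu$, where $v$ has no letter in $B'$ and $u$ is a word of the same kind for $B'$. We obtain $\theta\mu(vu)=v\otimes\mu(u)$. These elements are independent by the induction hypothesis.
\end{proof}

\subsection{The regular representation}
Take $B=k^n$ with $n\geq1$, and write $G=G_n$. The ordered bases of $B$ form one $G$-orbit in $B^n$. We identify a basis with the matrix which has these vectors as rows. The span of this orbit is then a direct summand of $k[B]^{\otimes n}$ equal to the regular representation $kG$, and $\GL(B)$ acts on it by right multiplication.

Define right ideals of $kG$ by
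$$I_j=\rho_j\,kG\ ,\qquad I_S=\bigcap_{j\in S}I_j\quad\hbox{for } S\subset\{1,\ldots,n-1\}\ ,$$
with $I_\emptyset=kG$.

\begin{prop}\label{propreg}
The following hold in $kG$.
\begin{enumerate}
\item We have $\mu_nf=0$ if and only if $f\in\sum_jI_j$.
\item The $I_j$ generate a distributive lattice.
\item Each $I_S$ is a projective right $kG$-module.
\item If $\pi_\epsilon f=0$ for all $\epsilon$, then $f\in\mu_n\,kG$.
\end{enumerate}
\end{prop}
\begin{proof}
The map $\mu_n$ and the subspaces $R(k[B])_j$ are compatible with the decomposition of $k[B]^{\otimes n}$ into $G$-orbits. So (1) and (2) follow from proposition \ref{propPBW}, (K2) and (K1).

For (3), note that $\bigcap_{j\in S}R(k[B])_j$ is a tensor product of spaces $K_m$. By (K2), it projects isomorphically onto the span of the words $z_{b_1}\cdots z_{b_n}$ with
$$\lambda(b_j)<\lambda(b_{j+1})\qquad\hbox{for all } j\in S\ .$$
Hence $I_S$ projects isomorphically onto the span of the ordered bases with this property. This projection commutes with the stabilizer $P$ of the flag, which is a Sylow $2$-subgroup of $\GL(B)$ and acts freely on ordered bases. Thus $I_S$ is free over $kP$, and therefore projective over $kG$.

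For (4), choose a non-zero linear form $\chi:B\to k$. Call a letter $Y(z_b)$ \emph{good} if $\chi(b)=1$, and a letter $W(z_b)$ good if $\chi(b)=0$. Let $\kappa:T(A\oplus A)\to T(A)$ be the homomorphism sending a good letter to the corresponding $z_b$, and any other letter to zero. Formula \eqref{delta} becomes
$$\delta_{z_b}Y(z_a)=[Y(z_a),W(z_{a+b})]\ ,\qquad\delta_{z_b}W(z_a)=[Y(z_{a+b}),W(z_a)]\ .$$
Each term of $Z(z_b)$ thus inserts one letter into a word and removes none. If all letters of the word are good, the new letter is good exactly when $\chi(b)=1$. It follows that
$$\kappa\circ Z(z_b)=\chi(b)\,X_b\circ\kappa\ .$$

Now let $f=\sum f_{b_1\ldots b_n}z_{b_1}\cdots z_{b_n}\in kG$ satisfy \eqref{lp}. We have $\kappa(f(Y+W))=f$. We also have $\kappa(f(W))=0$, since no basis is contained in $\ker\chi$. Applying $\kappa$ to \eqref{lp} gives
$$f=\sum f_{b_1\ldots b_n}\,\chi(b_1)\cdots\chi(b_n)\ \mu(z_{b_1}\cdots z_{b_n})\ ,$$
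which lies in $\mu_nkG$.
\end{proof}

\section{Lie algebra structure modulo two}\label{sectstructure}

\subsection{Passing to an arbitrary representation}
The algebra $kG$ is a Frobenius algebra. Its projective modules are therefore injective, and each left ideal is the left annihilator of its right annihilator (\cite{Lam}, \S\S15--16).

\begin{prop}\label{propM}
Let $M$ be any left $kG$-module.
\begin{enumerate}
\item The subspaces $\rho_jM$ generate a distributive lattice.
\item The kernel of $\mu_n$ on $M$ is $\sum_j\rho_jM$.
\item If $f\in M$ and $\pi_\epsilon f=0$ for all $\epsilon$, then $f\in\mu_nM$.
\end{enumerate}
\end{prop}
\begin{proof}
Every sum of ideals $I_S$ is projective, by induction on the number of terms. Indeed, if $J$ is a sum of $t$ of them, then so is $J\cap I_S$, by distributivity. Hence $J\cap I_S$ is injective, and has a complement $J'$ in $J$. Then $J+I_S=J'\oplus I_S$ is projective.

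We can therefore choose right ideals $P_S$ such that
$$I_S=P_S\oplus\sum_{j\notin S}I_{S\cup\{j\}}\ .$$
By descending induction, $I_S=\sum_{S'\supseteq S}P_{S'}$. The sum of all the $P_S$ is direct. To see this, suppose that $\sum x_S=0$ with $x_S\in P_S$, and let $S$ be minimal with $x_S\neq0$. Then
$$x_S\ \in\ I_S\cap\sum_{j\notin S}I_j=\sum_{j\notin S}I_{S\cup\{j\}}\ ,$$
a contradiction. Thus $P_S=\varepsilon_SkG$ for orthogonal idempotents $\varepsilon_S$ with sum $1$. We obtain
$$M=\bigoplus_S\varepsilon_SM\ ,\qquad\rho_jM=I_jM=\bigoplus_{S\ni j}\varepsilon_SM\ ,$$
which proves (1).

By proposition \ref{propreg}(1), left multiplication by $\mu_n$ is injective on $P_\emptyset$ and kills the other $P_S$. Since $P_\emptyset$ is injective, the inverse map $\mu_nkG\to P_\emptyset$ extends to a map of right modules $kG\to P_\emptyset$. This is left multiplication by some $\nu\in kG$. Then
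$$\nu\mu_n=\varepsilon_\emptyset\ ,\qquad\mu_n\varepsilon_\emptyset=\mu_n\ .$$
So $\mu_n$ and $\varepsilon_\emptyset$ have the same kernel on $M$, which proves (2).

Let $J$ be the left ideal generated by the $\pi_\epsilon$. By proposition \ref{propreg}(4), its right annihilator is contained in $\mu_nkG$. Since $(1-\mu_n\nu)\mu_n=0$, it follows that $1-\mu_n\nu\in J$. An element $f$ as in (3) therefore satisfies $f=\mu_n\nu f$.
\end{proof}

\subsection{Generators in depth one}

\begin{defn}
Let $\fl\subset\fn$ be the Lie subalgebra generated under the Ihara bracket by all $y_a$ with $a\geq1$. Its component of depth one is $V=p\,k[p]$.
\end{defn}

\begin{prop}\label{propl}
The algebra $\U\fl$, graded by depth, is Koszul. Its space of relations is $R(k[p])\cap V^{\otimes2}$. The reduction modulo $2$ of every element of $\dg\cap\fn_\Z$ lies in $\fl$.
\end{prop}
\begin{proof}
Since $y_0$ is central, the Lie algebra generated by all the $y_a$ is $\fl'=ky_0\oplus\fl$. The inclusion $k[p]\subset\fn$ induces a homomorphism $T(k[p])\to\U\fn$. Its image is $\U\fl'$, and its composite with $\ev$ is $\mu$.

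Apply proposition \ref{propM} to $M=k[p_1,\ldots,p_n]$ for every $n$. By part (2) and lemma \ref{lemev},
$$\U\fl'=T(k[p])/(R(k[p]))\ .$$
By part (1) and (K1), this algebra is Koszul. The algebra $\U\fl$ is a graded retract of it, so the Tor groups of $\U\fl$ are direct summands of those of $\U\fl'$. Hence $\U\fl$ is Koszul, with the stated relations.

Let $f$ be the reduction of a bihomogeneous element of $\dg\cap\fn_\Z$. By proposition \ref{proppent} and part (3), it lies in the image of $\mu$. By lemma \ref{lemev} it lies in $\U\fl'\cap\fn$, which equals $\fl'$ by the Poincar\'e--Birkhoff--Witt theorem. As $f$ has weight at least $3$, it lies in $\fl$.
\end{proof}

\begin{example}\label{ex}
Write $(a,b)$ for $[y_a,y_b]$. Over $\Z$ one finds
$$\{y_2,y_6\}=4\,(7,1)+14\,(6,2)+14\,(5,3)\ .$$
So $\frac12\{\overline\sigma_3,\overline\sigma_7\}$ has integer coefficients. Modulo $2$ it equals
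$$(6,2)+(5,3)=\{y_3,y_5\}\ .$$
This is the bracket of two elements of weights $4$ and $6$, neither of which is motivic.
\end{example}

\section{Vanishing of homology}\label{secthom}

\subsection{The three-term equation in several variables}
Let $\mathcal P_i\subset k[p_1,\ldots,p_i]$ be the space of symmetric polynomials which satisfy \eqref{three} in each pair of variables. By lemma \ref{lemR} and proposition \ref{propl}, the terms of the Koszul resolution for $\U\fl$ are given by
$$K_i=\{F\in\mathcal P_i\ :\ p_1\cdots p_i\hbox{ divides }F\}\ .$$
Let $\Delta_i$ be the product of the $2^i-1$ non-zero linear forms in $p_1,\ldots,p_i$. It is invariant under $G_i$.

\begin{lem}\label{lemdeg}
Let $i\geq1$ and $s\geq0$. If $F\in\mathcal P_i$ is non-zero, homogeneous, and divisible by $p_i^s$, then
$$\deg F\ \geq\ (s+1)(2^i-1)-i\ .$$
\end{lem}
\begin{proof}
We may take $s$ maximal. For a non-empty set of indices $J$, let $\ell_J=\sum_{j\in J}p_j$. We claim that $\ell_J^s$ divides $F$, and prove this by induction on $|J|$. For $|J|=1$ it follows from symmetry. Otherwise we may suppose that $1,2\in J$. Then
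$$F(p_1,p_2,\ldots)=F(p_1,p_1+p_2,\ldots)+F(p_1+p_2,p_2,\ldots)\ .$$
The two terms are divisible by $\ell_J^s$, by the induction hypothesis for $J\setminus\{1\}$ and $J\setminus\{2\}$ respectively.

Thus $F=\Delta_i^sF'$, where $F'\in\mathcal P_i$ is not divisible by $p_i$. It remains to show that $\deg F'\geq2^i-1-i$, which is trivial for $i=1$. For $i\geq2$, the polynomial $F'(p_1,\ldots,p_{i-1},0)$ is a non-zero element of $\mathcal P_{i-1}$. It is divisible by $p_{i-1}$, because \eqref{three} with $p=q=0$ gives $F'(\ldots,0,0)=0$. By induction on $i$, its degree is at least
$$2(2^{i-1}-1)-(i-1)=2^i-1-i\ .\qedhere$$
\end{proof}

\subsection{Subalgebras with no element of weight two}

\begin{thm}\label{thmmod2}
Let $\fh\subset\fl$ be a bigraded Lie subalgebra which does not contain $y_1$, and let $i\geq1$. If $H_i(\fh;k)$ is non-zero in weight $N$ and depth $r$, then $r\geq i$ and
$$N-r\ \geq\ 3(2^i-1)-i\ .$$
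\end{thm}
\begin{proof}
Let $Q=\U\fl\otimes_{\U\fh}k$. For the Poincar\'e--Birkhoff--Witt filtration, its associated graded is the polynomial ring $\mathrm{Sym}(\fl/\fh)$. On this ring $y_1$ acts by multiplication by a non-zero element. Hence $y_1$ acts injectively on $Q$.

By Shapiro's lemma, $H_i(\fh;k)=\Tor_i^{\U\fl}(k,Q)$. By proposition \ref{propl} and (K1), this is the homology of the complex $K_\bullet\otimes Q$. If we expand $F\in K_i$ as
$$F=\sum_{a\geq1}F_a(p_1,\ldots,p_{i-1})\,p_i^a\ ,$$
then the differential is
$$d(F\otimes u)=\sum_{a\geq1}F_a\otimes y_au\ .$$

Let $\xi\in K_i\otimes Q$ be a non-zero cycle of weight $N$ and depth $r$. Since $K_i$ has depth $i$, we have $r\geq i$. Let $Q_m$ be the part of $Q$ of degree $m$, and write $\xi=\sum_{m\geq0}\xi_m$ with $\xi_m\in K_i\otimes Q_m$. Take $m$ minimal with $\xi_m\neq0$.

Since $y_a$ has degree $a$, the component of $d\xi$ in $K_{i-1}\otimes Q_{m+1}$ is the image of $\xi_m$ under
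$$F\otimes u\ \mapsto\ F_1\otimes y_1u\ .$$
This component vanishes, and $y_1$ is injective on $Q$. Therefore $\xi_m$ is a sum of tensors $F\otimes u$ in which $F$ is homogeneous of degree $N-r-m$ and $F_1=0$. Such an $F$ is divisible by $p_i^2$. Lemma \ref{lemdeg} with $s=2$ gives
$$N-r-m\ \geq\ 3(2^i-1)-i\ .\qedhere$$
\end{proof}

\subsection{Proof of theorem \ref{main}}
Let $\fa_\Z=\fa\cap\fn_\Z$. It is a bigraded Lie ring, free of finite rank in each bidegree, and $\fn_\Z/\fa_\Z$ has no torsion. Hence $\fh=\fa_\Z\otimes k$ is a Lie subalgebra of $\fn$. It is contained in $\fl$ by proposition \ref{propl}. It does not contain $y_1$, because $\dg$ vanishes in weight $2$.

The Chevalley--Eilenberg complexes of $\fa$ and $\fh$ are obtained from $\Lambda^\bullet\fa_\Z$ by tensoring with $\Q$ and with $k$. The rank of an integer matrix does not increase on reduction modulo $2$, so
$$\dim_\Q H_i(\fa;\Q)_{N,r}\ \leq\ \dim_kH_i(\fh;k)_{N,r}\ .$$
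The result now follows from theorem \ref{thmmod2}. \qed

\subsection{Proof of proposition \ref{sharp}}
Take $\fh=\dg_\Z\otimes k$. Its component $\fh_1$ of depth one is spanned by the $p^{2a}$ with $a\geq1$. The bar complex of $\U\fh\subset\U\fl$ shows that the part of $H_i(\fh;k)$ of depth $i$ is $K_i\cap\fh_1^{\otimes i}$.

In characteristic $2$ we have
$$\frac1{pq}+\frac1{q(p+q)}+\frac1{(p+q)p}=0\ .$$
Since $\Delta_i$ is invariant and divisible by $p_1\cdots p_i$, the polynomial $\Delta_i^2/(p_1\cdots p_i)$ lies in $K_i$. So does its square
$$\frac{\Delta_i^4}{(p_1\cdots p_i)^2}\ ,$$
in which all exponents are even and positive. This is a non-zero element of $K_i\cap\fh_1^{\otimes i}$ of degree $4(2^i-1)-2i$, and hence of weight $4(2^i-1)-i$. \qed

\medskip
For $i=2$ this class is $p^6q^2+p^2q^6$. It expresses the congruence $\{\overline\sigma_3,\overline\sigma_7\}\equiv0\pmod 2$ of example \ref{ex}.

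\end{document}
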